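\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\TT{\mathbb{T}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\z{\mathfrak{z}}
\def\ft{\mathfrak{t}}
\def\fc{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\ux{\underline{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Equivariant stable splittings in noncompact Lie groups]
{Equivariant stable splittings and almost commuting elements in noncompact Lie groups}
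\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stable splitting of Adem, Cohen and G\'omez for almost commuting elements in a compact Lie group is extended to all Lie groups and all nilpotency classes, and a conjecture of Adem, Cohen and Torres-Giese is proved. The Lie groups for which the splitting is an equivariant homotopy equivalence under conjugation are determined exactly, by a condition on class functions. All linear, all semisimple and all simply connected Lie groups satisfy it. The reduced Heisenberg group does not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group, with any number of components, and let $K\subset G$ be a closed normal subgroup. Write $\Gamma^q$ for the $q$-th term of the descending central series of the free group $F_n$. The homomorphisms $F_n\to G$ which carry $\Gamma^q$ into $K$ form a closed subspace $B_n(q,G,K)\subset G^n$, invariant under conjugation. For $K=\{1\}$ this is $\Hom(F_n/\Gamma^q,G)$. For $q=2$ and $K$ central it is the space of $K$-almost commuting $n$-tuples.

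Let $S^r_n(q,G,K)$ be the subspace of tuples with at least $r$ coordinates equal to $1$. Adding the suspensions of the coordinate projections gives a natural $G$-map
\[
\Theta:\Sigma B_n(q,G,K)\longrightarrow
\bigvee_{1\le r\le n}\ \bigvee^{\binom nr}
\Sigma\bigl(B_r(q,G,K)/S^1_r(q,G,K)\bigr).
\]
Adem and Cohen \cite{AC} proved that $\Theta$ is a homotopy equivalence when $q=2$, $K=\{1\}$ and $G$ is closed in $GL_m(\C)$. The main theorem of Adem, Cohen and G\'omez \cite[Theorem 1.1]{ACG} states that $\Theta$ is a $G$-equivariant homotopy equivalence when $q=2$, $K$ is central and $G$ is \textsl{compact}. Adem, Cohen and Torres-Giese \cite[Section 5]{ACT} conjectured that, for $K=\{1\}$ and all $q$, the inclusions $S^r_n\subset S^{r-1}_n$ are cofibrations whenever $G$ is closed in $GL_m(\C)$; by \cite{ABBCG} this implies the splitting. Villarreal \cite{V} proved this for real linear algebraic groups by semialgebraic triangulation. He works with arbitrary finitely generated cosimplicial groups, and obtains $G$-equivariance when $G$ is compact. In a different direction, the splitting for $U(m)$ is refined in \cite{AGG} after inverting $m!$.

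The goal of this paper is to determine what remains true without compactness. The first result needs no hypothesis on $G$, and contains the conjecture of \cite{ACT}.

\begin{theorem}\label{A}
Let $G$ be a Lie group, $K$ a closed normal subgroup, $n\ge1$ and $q\ge 2$. For every compact subgroup $A\subset G$, the map $\Theta$ is an $A$-equivariant homotopy equivalence, and $(S^{r-1}_n(q,G,K),S^r_n(q,G,K))$ is an $A$-NDR pair for $1\le r\le n$. Moreover, $\Theta$ induces a homotopy equivalence on the fixed points of every subgroup of $G$.
\end{theorem}

Equivariance for the whole group, which is what allows passage to orbit spaces, is more delicate. The methods of \cite{ACG,V} already break down for $SL_2(\R)$: the unipotent classes accumulate at $1$, so $(G,\{1\})$ is not a $G$-NDR pair. The answer turns out to depend on the following condition.

\begin{definition}
A Lie group $G$ has \textsl{enough class functions} if, for every nontrivial torus $T'$ in the center of the identity component $G_0$, some continuous conjugation-invariant function $G\to\R$ is nonconstant on $T'$.
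\end{definition}

\begin{theorem}\label{B}
Let $G$ be a Lie group and $K$ a closed normal subgroup, and fix $n,q\ge2$. The following are equivalent.
\begin{enumerate}
\item $G$ has enough class functions.
\item $\Theta$ is a $G$-equivariant homotopy equivalence.
\item Some iterated suspension of $\Theta$ is a $G$-equivariant homotopy equivalence.
\end{enumerate}
\end{theorem}

The condition is easy to verify in most cases of interest. A bar denotes the orbit space under conjugation.

\begin{corollary}\label{C}
Suppose that one of the following holds:
\begin{enumerate}
\item $G$ has a finite dimensional representation with discrete kernel;
\item $G_0$ is semisimple or simply connected;
\item $G$ has finitely many components and a reductive Lie algebra.
\end{enumerate}
Then $\Theta$ is a $G$-equivariant homotopy equivalence for all $n$, $q$ and $K$, and it induces a homotopy equivalence
\[
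\Sigma \bar B_n(q,G,K)\simeq
\bigvee_{1\le r\le n}\ \bigvee^{\binom nr}
\Sigma\bigl(\bar B_r(q,G,K)/\bar S^1_r(q,G,K)\bigr).
\]
\end{corollary}

The first case covers all closed subgroups of $GL_m(\C)$, hence all compact Lie groups. On the other hand, the Heisenberg group modulo an infinite cyclic central subgroup does not have enough class functions (Example \ref{heis}). Thus compactness cannot simply be deleted from \cite[Theorem 1.1]{ACG}, even for commuting pairs. Nor can the condition be tested with characters: Example \ref{nonlinear} is a nonlinear nilpotent group which satisfies it.

\medskip

Throughout, suspensions and cones are reduced and quotients carry the quotient topology. An equivariant homotopy equivalence is required to have an equivariant inverse up to based equivariant homotopies. The unit interval is denoted by $I$.

\section{The spaces $B(R,G,K)$}

In this section a family of spaces containing the $B_n(q,G,K)$ is introduced. They are stable under integer powers of each coordinate, and it is shown to what extent they are stable under real powers. Let $a_1,\dots,a_n$ be the generators of $F_n$.

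\begin{definition}
A subset $R\subset F_n$ is \textsl{closed under powers} if, for each $i$ and each integer $k\ge0$, it is preserved by the endomorphism which sends $a_i$ to $a_i^k$ and fixes the other generators. For such an $R$ put
\[
B=B(R,G,K)=\{\ux\in G^n ~|~ w(\ux)\in K\text{ for all }w\in R\}.
\]
\end{definition}

\begin{example}
Every fully invariant subgroup of $F_n$ is closed under powers. This includes the terms of the derived series, and $R=\Gamma^q$, which gives $B_n(q,G,K)$. Another example is the set of all $[a_i^k,a_j^l]$ with $\{i,j\}$ an edge of a given graph. For $K=\{1\}$ it gives the space of homomorphisms from a right-angled Artin group to $G$.
\end{example}

Let $\g$ be the Lie algebra of $G$ and let $\rho(X)$ be the spectral radius of $\ad X$. The function $\rho$ is continuous and invariant under automorphisms, and $\rho(tX)=|t|\rho(X)$. Given $i$ and $\epsilon>0$ put
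\[
W_i=\{(\ux,X)\in B\times\g ~|~ x_i=\exp X,\ \rho(X)\le\epsilon\}.
\]
For $(\ux,X)\in W_i$ let $\ux(t)$ be the result of replacing $x_i$ by $\exp tX$. Let $W_i'\subset W_i$ be the subset on which $\ux(t)\in B$ for all $t\in\R$.

\begin{proposition}\label{powers}
If $\epsilon$ is small enough, then $W_i'$ is open and closed in $W_i$.
\end{proposition}

\begin{proof}
Let $\h$ be the Lie algebra of $G/K$, let $d=\dim\h$, and indicate images modulo $K$ by a bar. For $w\in R$ let $c_w(t)\in G/K$ be the image of $w(\ux(t))$. As $R$ is closed under powers, $c_w(k)=1$ for all integers $k\ge0$.

Write $w=b_1\cdots b_l$ as a product of letters. Put $e_j=\pm1$ if $b_j=a_i^{\pm1}$, and $e_j=0$ otherwise. For $g\in GL(\h)^n$ and $Y\in\h$ define
\[
\partial_w(g,Y)=\sum_j e_j\,(b_1\cdots b_{j-1})(g)\,Y .
\]
This is a form of the Fox derivative, and the product rule gives
\[
c_w'(t)c_w(t)^{-1}=\partial_w\bigl(\Ad\overline{\ux(t)},\bar X\bigr).
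\]
The $\partial_w$ are regular maps on $GL(\h)^n\times\h$. By the Hilbert basis theorem their common zero set is cut out by a finite subset $R_0\subset R$. Therefore $(\ux,X)\in W_i'$ if and only if $c_w$ is constant for every $w\in R_0$.

Let $L\ge1$ bound the lengths of the words in $R_0$, and take $\epsilon\le1/L$. For $(\ux,X)\in W_i$ let $\mathcal E$ be the span of the functions $t^je^{\mu t}$, where $0\le j\le Ld$ and $\mu$ is a sum of at most $L$ eigenvalues of $\pm\ad\bar X$, the empty sum included. Its dimension is at most $m=(Ld+1)(2d+1)^L$.

A function in $\mathcal E$ which vanishes at $0,1,\dots,m-1$ is zero. Indeed, its values on the nonnegative integers satisfy a linear recurrence of order at most $m$, so they all vanish. Since $|\mu|\le1$, distinct $\mu$ give distinct $e^\mu$, and so the sequences $k^je^{\mu k}$ are linearly independent.

Take $w\in R_0$. The entries of $\Ad c_w(t)-1$ lie in $\mathcal E$ and vanish on the nonnegative integers, so $\Ad c_w(t)=1$ for all $t$. Thus $c_w$ is a path in the identity component of $\ker\Ad$, and $c_w(t)=\exp\zeta_w(t)$, where
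\[
\zeta_w(t)=\int_0^t c_w'(s)c_w(s)^{-1}\,ds
\]
lies in the center of $\h$. The entries of $\zeta_w$ also lie in $\mathcal E$. Consequently $W_i'$ is defined in $W_i$ by the finitely many equations
\[
\zeta_w(k)=0\qquad(w\in R_0,\ k=0,\dots,m-1).
\]
Each $\zeta_w(k)$ depends continuously on $(\ux,X)$. It lies in the kernel of $\exp$ on the center of $\h$, which is discrete. Hence it is locally constant on $W_i$.
\end{proof}

\begin{remark}
In general $W_i'\ne W_i$ for every $\epsilon$. If $G$ is the Heisenberg group and $K\cong\Z$ is central, then $\rho=0$, but scaling $x_1$ destroys a relation $1\neq[x_1,x_2]\in K$.
\end{remark}

\section{Invariant deformations and NDR pairs}

In this section the coordinates of a point of $B$ are contracted along one-parameter subgroups, as was done in \cite{AC,ACG}. The small ball used there is replaced by an invariant neighborhood of $0\in\g$, which is usually unbounded.

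Let $\z$ be the center of $\g$. Let $\Lambda\subset\z$ be the discrete subgroup $\ker(\exp|_\z)$ and $\ft$ its real span. Then $T=\exp\ft$ is the largest torus in the center of $G_0$. Put $\n=\{X ~|~ \rho(X)\le1\}$ and $N=\exp\n$. The next lemma is a variant of the injectivity theorem of Lazard and Tits \cite{LT}.

\begin{lemma}\label{exp}
\begin{enumerate}
\item The map $\exp$ is a local diffeomorphism at each point of $\n$.
\item For $X,Y\in\n$, $\exp X=\exp Y$ if and only if $X-Y\in\Lambda$.
\item If $X_j\in\n$ and $\exp X_j$ converges in $G$, then $X_j-\lambda_j$ converges for suitable $\lambda_j\in\Lambda$.
\end{enumerate}
In particular $N$ is closed in $G$ and homeomorphic to $\n/\Lambda$.
\end{lemma}

\begin{proof}
For $X\in\n$ no eigenvalue of $\ad X$ is a nonzero multiple of $2\pi i$, which gives (1). Also $\ad X$ is the principal logarithm of $\Ad(\exp X)$. Hence $\exp X=\exp Y$ forces $X-Y\in\z$, and (2) follows.

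In (3), the spectra of the $\Ad(\exp X_j)$ lie in the compact set $\{e^\mu : |\mu|\le1\}$, so $\ad X_j$ converges by continuity of the logarithm. Write $X_j=Y_j+Z_j$, with $Z_j\in\z$ and $Y_j$ in a fixed complement of $\z$. Then $Y_j$ converges, and so does $\exp Z_j$. The group $\exp\z\cong\z/\Lambda$ is closed, being the identity component of the center of $G_0$. Thus $Z_j$ converges modulo $\Lambda$.
\end{proof}

Let $A$ be a group of automorphisms of the Lie group $G$. It is called \textsl{separating} if, for each nontrivial subtorus of $T$, some $A$-invariant continuous function on $G$ is nonconstant on that subtorus. Thus $G$ has enough class functions precisely when its group of inner automorphisms is separating.

\begin{lemma}\label{gauge}
Suppose that $A$ is compact or separating, and let $0<\epsilon\le1$. There is an $A$-invariant continuous function $\nu:\g\to[0,\infty)$ with $\nu(0)=0$ such that, on $P=\{X ~|~ \nu(X)\le2\}$, the map $\exp$ is a closed embedding and $\rho\le\epsilon$. If $A$ is compact, $\nu$ can be chosen to vanish only at $0$.
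\end{lemma}

\begin{proof}
If $A$ is compact, take a large multiple of an invariant norm.

Suppose that $A$ is separating. As $T$ has countably many subtori, a series $\phi=\sum2^{-j}\min\{1,|\phi_j-\phi_j(1)|\}$ gives an invariant continuous function $\phi\ge0$, with $\phi(1)=0$, which vanishes identically on no nontrivial subtorus. For $0\ne\xi\in\ft$ the closure of $\{\exp s\xi ~|~ s\ge0\}$ is such a subtorus. By compactness of the unit sphere of $\ft$ there is a $\delta>0$ with
\begin{equation}\label{ray}
\sup_{s\ge0}\phi(\exp s\xi)>2\delta\qquad\text{for all }0\ne\xi\in\ft.
\end{equation}
Put $\psi(g)=\max_{z\in T}|\phi(gz)-\phi(z)|$. This function is continuous, and it is invariant because $A$ preserves $T$. It satisfies $\psi(1)=0$ and $\phi\le\psi$, and therefore
\[
\phi(z)\le\psi(g)+\psi(gz)\qquad(g\in G,\ z\in T).
\]
Define
\[
\nu(X)=2\max\Bigl\{\rho(X)/\epsilon,\ \max_{0\le t\le1}\psi(\exp tX)/\delta\Bigr\}.
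\]
Then $P$ is a closed subset of $\n$, star-shaped about $0$.

Suppose that $X$ and $X+\lambda$ lie in $P$, with $\lambda\in\Lambda$. For $t\in I$,
\[
\phi(\exp t\lambda)\le\psi(\exp tX)+\psi(\exp t(X+\lambda))\le2\delta .
\]
By periodicity $\phi(\exp t\lambda)\le2\delta$ for all $t$, so $\lambda=0$ by \eqref{ray}. Thus $\exp$ is injective on $P$.

Suppose that $X_j\in P$ and that $\exp X_j$ converges. Take $\lambda_j$ as in Lemma \ref{exp}. If these were unbounded, then along a subsequence $|\lambda_j|\to\infty$ and $X_j/|\lambda_j|$ would tend to a unit vector $\xi\in\ft$. The whole ray through $\xi$ would then lie in $P$, contradicting \eqref{ray}. So $X_j$ is bounded, and $\exp|_P$ is proper.
\end{proof}

\begin{proposition}\label{deform}
Suppose that $A$ preserves $K$ and is compact or separating. For $1\le i\le n$ there are $A$-maps $\gamma_i:B\times I\to G$ and invariant continuous functions $u_i:B\to I$ such that
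\begin{enumerate}
\item $\gamma_i(\ux,0)=x_i$, and $(\gamma_1(\ux,t_1),\dots,\gamma_n(\ux,t_n))\in B$ for all $t_1,\dots,t_n\in I$;
\item if $x_i=1$, then $u_i(\ux)=0$ and $\gamma_i(\ux,t)=1$ for all $t$;
\item if $u_i(\ux)<1$, then $\gamma_i(\ux,1)=1$.
\end{enumerate}
If $A$ is compact, it can be arranged that $u_i(\ux)=0$ only when $x_i=1$.
\end{proposition}

\begin{proof}
Choose $\epsilon\le1$ so that Proposition \ref{powers} applies for every $i$, and take $\nu$ and $P$ from Lemma \ref{gauge}. Let $\Omega_i$ consist of those $\ux\in B$ for which $x_i=\exp X$ with $X\in P$ and $(\ux,X)\in W_i'$. This set is invariant and closed, and $X$ is a continuous function on it. Its subset $\nu(X)<2$ is open in $B$, by Lemma \ref{exp}(1) and Proposition \ref{powers}. On $\Omega_i$ define
\[
\gamma_i(\ux,t)=\exp\bigl((1-t\min\{1,2-\nu(X)\})X\bigr),\qquad
u_i(\ux)=\min\{1,\nu(X)\}.
\]
Elsewhere put $\gamma_i(\ux,t)=x_i$ and $u_i(\ux)=1$. The two prescriptions agree where $\nu(X)=2$, so both maps are continuous. Properties (2) and (3) and the last assertion are immediate.

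For (1), move the coordinates one at a time. Since $W_i'$ is open and closed, membership in $\Omega_i$ does not change along a path in $B$ with constant $i$-th coordinate. Hence each move stays in $B$, by the definition of $W'_i$.
\end{proof}

The cofibration statement now follows from the usual product formula, as in \cite[Section 4]{ACG}. Let $S^r\subset B$ consist of the tuples with at least $r$ coordinates equal to $1$.

\begin{corollary}\label{ndr}
If $A$ is compact and preserves $K$, then $(S^{r-1},S^r)$ is an $A$-NDR pair for $1\le r\le n$.
\end{corollary}

\begin{proof}
Let $u(\ux)$ be the $r$-th smallest of $u_1(\ux),\dots,u_n(\ux)$, so that $u^{-1}(0)=S^r$. Put $h(\ux,t)=(\gamma_i(\ux,t_i))_i$, where $t_i=t$ if $u_i(\ux)\le u(\ux)$ and $t_i=tu(\ux)/u_i(\ux)$ otherwise. The function $t_i$ can be discontinuous only where $x_i=1$. There $\gamma_i(\ux,\cdot)$ is constant, so $h$ is continuous. This equivariant homotopy starts at the identity, preserves $S^{r-1}$ and fixes $S^r$. Finally $h(\ux,1)\in S^r$ whenever $u(\ux)<1$.
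\end{proof}

\section{Stable decompositions}

For noncompact $A$ the functions $u_i$ may have large zero sets, and neither NDR pairs nor the equivariant Whitehead theorem are available. In this section the splitting is derived without them. The first lemma is in the spirit of the weak cofibrations of \cite{DKP}.

\begin{lemma}\label{cone}
Let $Y\subset X$ be based $A$-spaces. Suppose that $h_t:X\to X$ is a based $A$-homotopy with $h_0=\mathrm{id}$ and $h_t(Y)\subset Y$. Suppose that $u:X\to I$ is continuous, invariant and zero on $Y$, and that $h_1(x)\in Y$ whenever $u(x)<1$. Then the collapse $c:X\cup CY\to X/Y$ is an $A$-equivariant homotopy equivalence.
\end{lemma}

\begin{proof}
Write points of the cone as $[y,r]$, with $[y,0]=y$ and $[y,1]=*$, and extend the notation by $[x,0]=x$ for $x\in X$. Put $v=\max\{0,1-2u\}$. The map $x\mapsto[h_1x,v(x)]$ is continuous on each of the open sets $u<1$ and $u>1/2$. It sends $Y$ to $*$, so it induces $e:X/Y\to X\cup CY$.

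The composite $ce$ is induced by $h_1$, hence is homotopic to the identity. The identity of $X\cup CY$ is likewise homotopic to the map induced by $h_1$. That map is joined to $ec$ by the homotopy
\[
x\mapsto[h_1x,tv(x)],\qquad [y,r]\mapsto[h_1y,\max\{r,t\}].\qedhere
\]
\end{proof}

The \textsl{support} of $\ux$ is $\{i ~|~ x_i\ne1\}$. For a nonempty subset $J\subset\{1,\dots,n\}$, let $\widehat B_J$ be the space of points of $B$ supported in $J$, modulo those with strictly smaller support. Replacing the coordinates outside $J$ by $1$ defines a map $p_J:B\to\widehat B_J$. List the nonempty subsets as $J_1,J_2,\dots$ in order of nondecreasing size, and let $\Theta$ be the sum of the maps $\Sigma p_{J_l}$ in this order.

\begin{theorem}\label{split}
Let $R\subset F_n$ be closed under powers. Suppose that $A$ preserves $K$ and is compact or separating. Then
\[
\Theta:\Sigma B(R,G,K)\to\bigvee_{J\ne\emptyset}\Sigma\widehat B_J
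\]
is an $A$-equivariant homotopy equivalence.
\end{theorem}

\begin{proof}
Let $X_l\subset B$ consist of the points whose support is empty or one of $J_1,\dots,J_l$. The homotopy $h_t(\ux)=(\gamma_i(\ux,t))_i$ does not enlarge supports, so it preserves every $X_l$. No point of $X_{l-1}$ has support containing $J_l$, so $u=\min_{i\in J_l}u_i$ vanishes on $X_{l-1}$. If $\ux\in X_l$ and $u(\ux)<1$, then $h_1(\ux)\in X_{l-1}$. Thus Lemma \ref{cone} applies to $X_{l-1}\subset X_l$. Moreover $p_{J_l}$ induces a homeomorphism $X_l/X_{l-1}\cong\widehat B_{J_l}$, whose inverse is induced by inclusion.

Let $[-,-]$ denote based $A$-homotopy classes. The claim is that for every based $A$-space $Q$ the map
\[
\prod_{j\le l}[\Sigma\widehat B_{J_j},Q]\to[\Sigma X_l,Q],\qquad
(\alpha_j)\mapsto p_{J_1}^*\alpha_1\cdots p_{J_l}^*\alpha_l,
\]
is bijective. This is trivial for $l=0$. Assume it for $l-1$. Since the $p_{J_j}$ are defined on $X_l$, the restriction $[\Sigma X_l,Q]\to[\Sigma X_{l-1},Q]$ is onto. Replacing $Q$ by $\Omega Q$ gives the same for double suspensions. The Puppe sequence is exact for arbitrary based $A$-maps, and it now yields a short exact sequence of groups
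\[
1\to[\Sigma\widehat B_{J_l},Q]\xrightarrow{p_{J_l}^*}[\Sigma X_l,Q]\to[\Sigma X_{l-1},Q]\to1 .
\]
The claim for $l$ follows. For $l=2^n-1$ it says that $\Theta^*$ is bijective for all $Q$, and the Yoneda lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $R=\Gamma^q$ and $|J|=r$, the space $\widehat B_J$ is $B_r(q,G,K)/S^1_r(q,G,K)$. So the assertions about $A$ are cases of Theorem \ref{split} and Corollary \ref{ndr}. For a subgroup $H\subset G$, the restriction of $\Theta$ to $H$-fixed points is the map $\Theta$ for the Lie group $Z_G(H)$ and its subgroup $K\cap Z_G(H)$. It is therefore a homotopy equivalence.
\end{proof}

Theorem \ref{split} also gives the implication (1)$\Rightarrow$(2) of Theorem \ref{B}, and (2)$\Rightarrow$(3) is trivial.

\section{Class functions from stable decompositions}

In this section the remaining implication (3)$\Rightarrow$(1) of Theorem \ref{B} is proved. The suspension coordinate of an equivariant inverse of $\Theta$ is an invariant function, and a degree argument shows that it must vary along $T$. However, it is defined only on an open set, so a further argument is needed to produce class functions on all of $G$.

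The notation $[x,s]$ for a point of $\Sigma^kX$ always assumes $s\in(0,1)^k$. When $x$ is not the base point, $s$ is called the \textsl{height} of $[x,s]$. Put $\TT=\SS^1\times\SS^1$.

\begin{lemma}\label{degree}
Let $F:I^2\times I^k\to\Sigma^k\TT$ send the boundary to the base point. Suppose that, on the open set $U$ where $F\ne*$, the height of $F(y,t)$ is locally independent of $y$. Then $F$ has degree zero on $H_{k+2}$.
\end{lemma}

\begin{proof}
Write $F=[g,s]$ on $U$. The degree of $F$ is the Brouwer degree of the proper map $(g,s):U\to(\TT-*)\times(0,1)^k$. Fix a small open disc $\Delta$ about $*$ in $\TT$ and a point $p\notin\bar\Delta$. Let $V$ be a relatively compact open subset of $U$ containing the preimage of $(\TT-\Delta)\times[1/4,3/4]^k$.

Convolution in $t$ gives a smooth map $s'$, defined near $\bar V$, which is locally independent of $y$ and is within $1/8$ of $s$. Choose a regular value $s_0\in(3/8,5/8)^k$ of $s'$. At a point of $\partial V$ with $g\notin\Delta$, the segment from $s$ to $s'$ misses $s_0$. Hence the degree of $F$ equals that of $(g,s')|_V$ at $(p,s_0)$, and the subset of $V$ where $g\notin\Delta$ and $s'=s_0$ is compact.

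Each component of the level set $s'=s_0$ in $V$ has the form $O\times\{t\}$, with $O$ open in $(0,1)^2$. Along it the Jacobian $\partial s'/\partial t$ is constant and invertible. Only finitely many components meet the compact set above. By the product formula, each contributes plus or minus the degree of $g(\cdot,t)|_O$ at $p$. Outside a compact subset of $O$ this map takes values in $\Delta$. Extending it by the base point therefore gives a map $I^2/\partial I^2\to\TT/\bar\Delta\cong\TT$ of the same degree. That degree is zero because $\pi_2(\TT)=0$.
\end{proof}

Assume from now on that $n,q\ge2$ and that $\Sigma^{k-1}\Theta$ is a $G$-equivariant homotopy equivalence for some $k\ge1$. Restricting an inverse to the summand $\Sigma^k\widehat B_{\{1,2\}}$, and projecting to the first two coordinates, gives a $G$-map
\[
f:\Hom(\Z^2,G)\times I^k\to\Sigma^k(G\times G).
\]
It satisfies $f(x,y,t)=*$ if $x=1$, $y=1$ or $t\in\partial I^k$.

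Let $G'=Z_G(T)$, an open normal subgroup of $G$. Its fixed set in $G$ is its own center $Z$. The Lie algebra $\fc$ of $Z$ satisfies $\ft\subset\fc\subset\z$, and $Z_0=\exp\fc\cong\fc/\Lambda$. Taking $G'$-fixed points shows that $f$ maps $Z^2\times I^k$ into $\Sigma^k(Z^2)$, and that the induced self-map of $\Sigma^k(Z\wedge Z)$ is homotopic to the identity. If a subspace $\m\subset\fc$ meets $\ft$ trivially, then $\exp\m$ is closed in $Z_0$.

\begin{lemma}\label{flat}
Let $\m\subset\fc$ be a subspace with $\m\cap\ft=0$, and let $\xi\in\ft$. Suppose that for every $t$ the height of $f(\exp a\xi,\exp b\xi,t)$ is constant near each $(a,b)\in\R^2$ at which the value has the form $[z,s]$ with $z\in Z_0^2-(\exp\m)^2$. Then $\xi=0$.
\end{lemma}

\begin{proof}
If $\xi\ne0$, there is a character $\chi:Z_0\to\SS^1$ with $d\chi(\m)=0$ and $d\chi(\xi)\ne0$. Let $\pi:Z^2\to\TT$ be $\chi\times\chi$ on $Z_0^2$ and the base point elsewhere. Let $\kappa$ be the smash product of degree one self-maps of $\TT$ and $\SS^k$, each collapsing a neighborhood of the base point. Put $f'=\kappa\circ\Sigma^k\pi\circ f$ on $T\times T\times I^k$. By compactness there is a small ball $O\subset T$ about $1$ such that $f'(x,y,t)=*$ when $x$ or $y$ lies in $O$.

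There are arbitrarily large $L$ with $\exp L\xi\in O$. Let $\ell$ be the loop which follows $\exp a\xi$ for $0\le a\le L$ and then returns to $1$ inside $O$. For large $L$ the degree $d$ of $\chi\circ\ell$ is nonzero. Since $f$ induces the identity of $\Sigma^k(Z\wedge Z)$ up to homotopy, $F=f'\circ(\ell\times\ell\times\mathrm{id})$ has degree $d^2$. But $F$ satisfies the hypothesis of Lemma \ref{degree}, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
The subgroup $G'$ has finite index in $G$.
\end{lemma}

\begin{proof}
Suppose not. Then the characters of $T$ with finite $G$-orbit form a subgroup of less than full rank, so their differentials annihilate some $0\ne\xi\in\ft$. Fix $t$ and extend the height of $f(\cdot,\cdot,t)$ by zero to a bounded measurable $G$-invariant function on $T\times T$. Its Fourier coefficients are square summable and constant on orbits, so they vanish on infinite orbits. Hence it agrees almost everywhere with its translate by any $(\exp a\xi,\exp b\xi)$. By continuity the two agree wherever both heights are defined. This contradicts Lemma \ref{flat} with $\m=0$.
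\end{proof}

A \textsl{test map} is a continuous $G'$-map $\varphi:\g\to\Sigma^kG$, not necessarily based. It maps $\fc$ into $\Sigma^kZ$. For a subspace $\m\subset\fc$ with $\m\cap\ft=0$, consider the open subset of $\fc$
\[
U(\varphi,\m)=\{X\in\fc ~|~ \varphi(X)=[z,s]\text{ with }z\in Z_0-\exp\m\}.
\]
Let $D(\m)$ be the set of $\xi\in\fc$ such that the height of every test map $\varphi$ is constant on all segments in $U(\varphi,\m)$ parallel to $\xi$. This condition is local, so $D(\m)$ is a linear subspace. It increases with $\m$.

For $y\in T$ and $t\in I^k$, the maps $X\mapsto f(\exp X,y,t)$ and $X\mapsto f(y,\exp X,t)$, followed by either projection to $\Sigma^kG$, are test maps. So Lemma \ref{flat} gives $D(\m)\cap\ft=0$. The chain $0\subset D(0)\subset D(D(0))\subset\cdots$ is therefore defined, and it stabilizes. From now on $\m$ denotes its last term, so that
\[
D(\m)=\m,\qquad \m\cap\ft=0 .
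\]

Three elementary facts will be used.
\begin{itemize}
\item[(F1)] Let $\zeta\in\fc$. If $\varphi(0)$ and $\varphi(\zeta)$ have equal heights for all test maps with $0,\zeta\in U(\varphi,\m)$, then $\zeta\in\m$.
\item[(F2)] If $[g_j,s_j]$ converges in $\Sigma^kG$ and $s_j\to s\in(0,1)^k$, then $g_j$ converges to some $g$, and the limit is $[g,s]$.
\item[(F3)] Suppose that a closed cone $Q$ in a Euclidean space meets a subspace $V$ only in $0$. If $q_j\in Q$, $v_j\in V$ and $q_j+v_j$ is bounded, then $v_j$ is bounded.
\end{itemize}
For (F1), precompose test maps with $X\mapsto X_0+rX$, where $X_0\in\fc$ and $r\in\R$, to see that $\zeta\in D(\m)$. Fact (F2) is clear unless the limit is $*$. In that case $g_j\to1$, because for every neighborhood $O$ of $1$ the image of $O\times I^k$, together with all points of height close to $\partial I^k$, is a neighborhood of $*$. For (F3), divide by $|v_j|$ and pass to a limit.

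For a relation $E$ on $\g$ write $E[0]=\{Y ~|~ (0,Y)\in E\}$.

\begin{definition}
A reflexive symmetric relation $E\subset\g\times\g$ is \textsl{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $E$ contains $G'$-conjugacy, related elements have the same value of $\rho$, and $E$ is preserved by the maps $X\mapsto X_0+rX$ with $X_0\in\fc$, $r\in\R$.
\item[(A2)] $E[0]\cap\fc\subset\m$.
\item[(A3)] Let $\varphi$ be a test map and $(X,Y)\in E$. If $\varphi(X)=[\exp X',s]$ with $\rho(X')<1$ and $X'\notin E[0]+\Lambda$, then $\varphi(Y)=[\exp Y',s]$ for some $Y'$ with $(X',Y')\in E$.
\end{itemize}
\end{definition}

\begin{lemma}\label{admissible}
If $E$ is admissible, then so are $E\circ E$ and the closure $\bar E$.
\end{lemma}

\begin{proof}
Both inherit (A1). Condition (A2) will be checked using (F1). For that purpose let $\zeta\in\fc$ and let $\varphi$ be a test map with $0,\zeta\in U(\varphi,\m)$. Write $\varphi(0)=[\exp X_0',s_0]$ with $X_0'\in\fc-(\m+\Lambda)$. By (A2), $X_0'\notin E[0]+\Lambda$. Hence (A3) applies to $\varphi$ at $0$, and similarly at $\zeta$.

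\textsl{The composite.} Suppose that $(0,Y)$ and $(Y,\zeta)$ lie in $E$. Then $\varphi(Y)=[\exp Y',s_0]$ with $(X_0',Y')\in E$. Here $\rho(Y')=0$, and $Y'\notin\Lambda$ because $X_0'\notin E[0]+\Lambda$. By Lemma \ref{exp}(2), $\varphi(Y)\ne*$, and it has the same height as $\varphi(0)$. By symmetry it has the same height as $\varphi(\zeta)$. This proves (A2) for $E\circ E$.

If $X'\notin(E\circ E)[0]+\Lambda$ and $(X',Y')\in E$, then neither $X'$ nor $Y'$ lies in $E[0]+\Lambda$. So (A3) for $E\circ E$ follows by applying (A3) for $E$ twice.

\textsl{The closure.} Suppose first that $Y_j\in E[0]$ and $Y_j\to\zeta$. By (A3), $\varphi(Y_j)$ has the form $[g_j,s_0]$, so $\varphi(\zeta)$ has height $s_0$. Thus
\begin{equation}\label{null}
\overline{E[0]}\cap\fc\subset\m .
\end{equation}
The closed cone $\overline{E[0]}$ therefore meets $\ft$ only in $0$, and $\overline{E[0]}+\Lambda$ is closed by (F3).

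Next let $(X_j,Y_j)\in E$ tend to $(X,Y)$. Let $\varphi$ be any test map with $\varphi(X)=[\exp X',s]$, where $\rho(X')<1$ and $X'\notin\overline{E[0]}+\Lambda$. By Lemma \ref{exp}, $\varphi(X)\ne*$ and for large $j$ one can write $\varphi(X_j)=[\exp X_j',s_j]$ with $X_j'\to X'$ and $s_j\to s$. Eventually $\rho(X'_j)<1$ and $X_j'\notin E[0]+\Lambda$. Then (A3) and (F2) provide $Y'_j$ and $g$ with
\begin{equation}\label{limit}
(X_j',Y_j')\in E,\qquad \exp Y_j'\to g,\qquad \varphi(Y)=[g,s].
\end{equation}
By \eqref{null} this applies when $(X,Y)=(0,\zeta)$ and $X'=X_0'$, which proves (A2) for $\bar E$.

Consequently the cone $\bar E$ meets $0\times\ft$ only in $0$. Lemma \ref{exp}(3) and (F3) now give the following property.
\begin{itemize}
\item[($*$)] If $(X_j',Y_j')\in E\cap(\n\times\n)$, $X_j'\to X'$ and $\exp Y_j'\to g$, then $Y_j'$ is bounded. Hence $g=\exp Y'$ for some $Y'$ with $(X',Y')\in\bar E$.
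\end{itemize}
Since $\overline{E[0]}\subset\bar E[0]$, condition (A3) for $\bar E$ follows from \eqref{limit} and ($*$).
\end{proof}

The last ingredient is standard.

\begin{lemma}\label{tietze}
Let $\approx$ be an equivalence relation with closed graph on a $\sigma$-compact, locally compact Hausdorff space. Any two inequivalent points are sent to $0$ and $1$ by some continuous function to $I$ which is constant on equivalence classes.
\end{lemma}

\begin{proof}
Exhaust the space by compact sets $C_j$, each containing both points and lying in the interior of the next. The quotients $C_j/\!\approx$ are compact Hausdorff, and each embeds in the next. Apply the Tietze extension theorem successively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (3)$\Rightarrow$(1)]
The relation of $G'$-conjugacy is admissible, and so is the union of a chain of admissible relations. By Zorn's lemma there is a maximal admissible relation $E$. By Lemma \ref{admissible} it is a closed equivalence relation.

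Let $\approx$ be the image of $E\cap(\n\times\n)$ in $N\times N$. It is an equivalence relation by (A1) and Lemma \ref{exp}(2). It is closed by Lemma \ref{exp}(3) and ($*$). If $1\ne z\in T$, then $1\not\approx z$, because $E[0]\cap\ft=0$. Lemma \ref{tietze} provides a $G'$-invariant continuous function $\phi:N\to I$ with $\phi(1)=0$ and $\phi(z)=1$.

Define $\phi'(\exp X)=\max\{\phi(\exp X),\rho(X)\}$ for $X\in\n$, and $\phi'=1$ outside $N$. This function is continuous on $G$, since $N$ is closed and $\exp\{X ~|~ \rho(X)<1\}$ is open. By Lemma \ref{finite} it has finitely many $G$-conjugates. Their sum is a class function which vanishes at $1$ and is positive at $z$. As $z$ was arbitrary, $G$ has enough class functions.
\end{proof}

\section{Lie groups with enough class functions}

In this section the criterion of Theorem \ref{B} is evaluated for several classes of groups.

\begin{proof}[Proof of Corollary \ref{C}]
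By Theorem \ref{split} it suffices to show that $G$ has enough class functions, since equivariant homotopy equivalences descend to orbit spaces.

In case (1) every nontrivial torus acts nontrivially in the representation, so the real part of the trace is nonconstant on it. In case (2) the torus $T$ is trivial. Indeed, either $\z=0$, or $\exp\z$ is a connected normal subgroup of a simply connected group and hence is simply connected.

In case (3) there is a linear projection $p:\g\to\ft$ which kills $[\g,\g]$. For a character $\chi$ of $T$, put $\phi(\exp X)=(1-\rho(X))\chi(\exp pX)$ for $X\in\n$, and $\phi=0$ outside $N$. By Lemma \ref{exp} this is a continuous $G_0$-invariant extension of $\chi$. The sum of the finitely many conjugates of $|\phi-1|$ is a class function, and it is nonconstant on every subtorus on which $\chi$ is nontrivial.
\end{proof}

\begin{example}\label{heis}
Let $G$ be the three dimensional real Heisenberg group modulo an infinite cyclic central subgroup. Its commuting tuples and their non-Hausdorff orbit spaces are studied in \cite{AV}. The center of $G$ is a circle $T$, and the conjugacy class of a noncentral element $x$ is $xT$. Letting $x$ tend to $1$ shows that every continuous class function is constant on $T$. Therefore the map
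\[
\Theta:\Sigma\Hom(\Z^2,G)\to\Sigma G\vee\Sigma G\vee\Sigma\bigl(\Hom(\Z^2,G)/(G\vee G)\bigr)
\]
is a homotopy equivalence on the fixed points of every subgroup, yet neither it nor any of its suspensions is a $G$-equivariant homotopy equivalence.
\end{example}

\begin{example}\label{nonlinear}
Let $V=\R^6$ and let $\omega\in\bigwedge^2V$ have rank six. Let
\[
\g=V\oplus{\textstyle\bigwedge^2V}\oplus\g_3
\]
be the free nilpotent Lie algebra of class three on $V$, modulo $[\omega,V]$. Write its elements as $X=(X_1,X_2,X_3)$. Put $G=\g/\Z\omega$, with the Campbell--Hausdorff product, so that $T=\R\omega/\Z\omega$. In a finite dimensional representation of $G$, the element $\omega$ acts nilpotently by Lie's theorem, and semisimply because $T$ is compact. So every such representation is trivial on $T$. Nevertheless $G$ has enough class functions.

To see this, consider the free nilpotent Lie algebra of class three on $e_1,e_2$, with remaining basis vectors $e_3=[e_1,e_2]$, $e_4=[e_1,e_3]$ and $e_5=[e_2,e_3]$. It carries the invariant polynomial $y_3^2+2(y_1y_5-y_2y_4)$. Each pair $\alpha,\beta\in V^*$ with $\langle\alpha\wedge\beta,\omega\rangle=0$ defines a homomorphism from $\g$ to this algebra, and hence an invariant polynomial $q_{\alpha\beta}$ on $\g$. When $X_1=0$ its value is $\langle\alpha\wedge\beta,X_2\rangle^2$.

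Write $X\sim Y$ if $X_1=Y_1$, all the $q_{\alpha\beta}$ agree at $X$ and $Y$, and $d=X_2-Y_2$ satisfies $X_1\wedge d=0$ and $d\wedge d=0$. This relation is closed and symmetric, contains conjugacy, and is preserved by translation along $\omega$.

It is also transitive. If $X_1\ne0$, the equation $d\wedge d=0$ follows from the linear equation $X_1\wedge d=0$. If $X_1=0$, then $X\sim Y$ implies $Y_2\equiv\pm X_2$ modulo $\R\omega$, because $\langle\alpha\wedge\beta,\omega\rangle$ is an irreducible indefinite quadratic form on $V^*\times V^*$. Hence all differences $d$ along a chain starting at $X$ lie in the span of $X_2$ and $\omega$. As $\omega$ has rank six, this span contains at most one line of decomposable vectors, so the sum of these differences is again decomposable.

The induced equivalence relation on $G$ is closed, since the equation $(d+m\omega)\wedge(d+m\omega)=0$ bounds $m\in\Z$ in terms of $|d|$. Distinct points of $T$ are inequivalent, because $\omega\wedge\omega\ne0$. By Lemma \ref{tietze}, class functions separate the points of $T$. Thus $\Theta$ is a $G$-equivariant homotopy equivalence for this group, for all $n$, $q$ and $K$.
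\end{example}

\end{document}
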